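\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\HA}{H\!A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bHom}{\overline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\innt}{\operatorname{int}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\neu}[1]{\par\bigskip\noindent{\bf (#1)}\qquad}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\done}{\hfill$\Box$\par}

\begin{document}
\title{Higher Andr\'e-Quillen cohomology of monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all Andr\'e-Quillen cohomology groups of an arbitrary affine toric variety from finite sets of lattice points, and we decide exactly which higher differentials of the spectral sequence of Altmann and Sletsj\o e can be non-zero. In characteristic zero we obtain closed formulas for all Gorenstein threefolds, and we show that the Poincar\'e series of an isolated toric singularity of dimension at most three is rational only for complete intersections.
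\end{abstract}

\section{Introduction}

\neu{1.1}
Let $A=k[\sigma^\vee\cap M]$ be the ring of a $d$-dimensional affine toric variety $Y_\sigma$ over a field $k$. Its Andr\'e-Quillen cohomology $T^n_A=T^n(A/k,A)$ is graded by the lattice $M$. Altmann and Sletsj\o e \cite{AS} attach a set $K^R_\tau$ of lattice points to each face $\tau\le\sigma$ and each $R\in M$, and they construct a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\dim\tau=p}\HA^q(K^R_\tau)\;\Longrightarrow\;T_A^{p+q-1}(-R)\qquad(q\ge1).\tag{$*$}
\]
For isolated singularities it degenerates at $E_2$ and describes every $T^n_A$. For arbitrary cones they obtain $T^0_A,T^1_A,T^2_A$ as the cohomology of the bottom row $\bHom(K^R_\bullet,k)$. They work with Harrison cohomology, which agrees with Andr\'e-Quillen cohomology in characteristic zero but not in general \cite{Ba}. They also ask whether the Poincar\'e series $\sum\dim T^n_A\,z^n$ of an isolated singularity is always rational.

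\neu{1.2}
Filip \cite{Fi} extended $(*)$ to Hochschild cohomology; his formulas cover $n\le j$ when $Y_\sigma$ is smooth in codimension $j$, and all $n$ when the singularity is isolated. Closed formulas for all $\dim T^n$ are known for rational surface singularities, by Altmann and Stevens \cite{ASt} and Stevens \cite{St}. A negative answer to the rationality question can already be read off from them. For toric Gorenstein threefolds, $T^1$ and $T^2$ are treated in \cite{Al,AS}. Recently Ilten, Meazzini and Petracci \cite{IMP} described $T^3$ and $T^4$ for Stanley-Reisner rings of flag complexes.

Let $c\ge2$ be the codimension of the locus where $Y_\sigma$ is not a local complete intersection. We prove the following.
\begin{itemize}
\item[(A)] For every cone, every field and every $n$, the space $T^n_A(-R)$ is computed by an explicit finite complex. The bottom row suffices for $n\le c$. For $r\ge2$, the differential $d_r$ vanishes on $E_r^{p,q}$ unless $c\le p\le d-r$ and $q\ge r$.
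\item[(B)] This is optimal: every differential not excluded by (A) is non-zero for some cyclic quotient singularity that is smooth in codimension $c-1$. Thus $(*)$ always degenerates at $E_2$ in dimension three, but not in dimension four.
\item[(C)] Let $\operatorname{char}k=0$, and let $\sigma$ be the cone over any lattice polygon in height one. For $n\ge3$ we give a closed formula for all $\dim T^n_A(-R)$. It depends on the sizes $w_5,w_6,\dots$ of the corners that are cut off in building the polygon. For instance,
\[
\textstyle\dim T^3_A=\sum_e(e-5)\,w_e,\qquad \dim T^4_A=\sum_e\binom{e-4}{2}\,w_e .
\]
\item[(D)] Let $\operatorname{char}k=0$, and let $Y_\sigma$ be an isolated singularity with $d\le3$ or with $A$ Koszul. Then $\sum_{n\ge1}\dim T^n_A\,z^n$ is rational if and only if $A$ is a complete intersection.
\end{itemize}
Part (A) is a fairly direct extension of the arguments of \cite{AS}; the main work lies in (B), (C) and (D). We do not know whether (D) holds for all isolated toric singularities.

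\neu{1.3}
In \S2 we replace the Harrison complex by one that works in every characteristic. Statements (A) and (B) are the theorems of \S3 and \S4. Then \S5 treats Gorenstein threefolds, and \S6 the Poincar\'e series.

\section{Inhomogeneous Andr\'e-Quillen cohomology}

\neu{2.1}
Let $M,N$ be dual lattices of rank $d\ge1$, and let $\sigma\subseteq N_\R$ be a pointed rational polyhedral cone. We assume $\dim\sigma=d$, which only removes a torus factor. The generators of a face are the primitive lattice points on its edges. Put $\Lambda=\sigma^\vee\cap M$, $\Lambda_+=\Lambda\setminus\{0\}$, $A=k[\Lambda]$, $\m=k[\Lambda_+]$ and $M_k=M\otimes k$.

For $\tau\le\sigma$, let $\Lambda_\tau$ be the image of $\Lambda$ in $M_\tau=M/(\tau^\perp\cap M)$. The ring $k[\Lambda_\tau]$ describes the transversal singularity along the orbit of $\tau$. We call $\tau$ smooth, or a complete intersection, if this ring is so. Then $c$ is the least dimension of a face that is not a complete intersection, or $\infty$ if there is none.

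\neu{2.2}
Let $K\subseteq\Lambda_+$ contain all non-zero summands of its elements.

\head{Definition}{\em A tree of depth $n$ in $K$ is an isomorphism class of finite rooted trees, with all leaves at distance $n$ from the root, whose vertices are labelled by elements of $K$. The label of each vertex other than a leaf must be the sum of the labels of its children.}

\medskip
The trees span a simplicial vector space. The $i$-th face map deletes level $i$, the root being level $0$; deleting the root yields the sum of the remaining trees. The degeneracies double a level. Let $D(K)$ be the normalized chain complex. A basis of $D_n(K)$ consists of the trees whose levels strictly increase in size. {\em Such a tree has at least $n+1$ leaves.} In particular, $D(K)$ is finite-dimensional if $K$ is finite. Sending $[\lambda]$ to $\lambda$ defines an augmentation $D_0(K)\to M_k$.

Put $\HA^q(K):=H_{q-1}(D(K))^*$. Then $\HA^1(K)$ is the space $\bHom(K,k)$ of functions $f:K\to k$ with $f(\lambda+\lambda')=f(\lambda)+f(\lambda')$ whenever $\lambda,\lambda',\lambda+\lambda'\in K$.

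\head{Lemma}{\em The cotangent complex of a monoid algebra has a graded model $L$, functorial for all homomorphisms of commutative monoids, such that
\[
(L\otimes_Ak[E])(R)=D\big(\Lambda_+\cap(R-E)\big)
\]
for every $E\subseteq M$ with $E+\Lambda\subseteq E$.}

\head{Proof}
Let $F\Lambda$ be the free commutative monoid on $\Lambda\setminus\{0\}$. The standard comonad resolution $F^{\bullet+1}\Lambda\to\Lambda$ has an extra degeneracy as an augmented simplicial set. Hence $k[F^{\bullet+1}\Lambda]\to A$ is a free simplicial resolution. Its $n$-th module of differentials has the basis $F^n\Lambda\setminus\{0\}$, which is the set of trees of depth $n$. The face maps are those above, multiplied by the monomials that preserve the degree. Let $L$ be the normalized complex of differentials, tensored with $A$. A tree with root label $\lambda$ contributes to degree $R$ exactly if $R-\lambda\in E$.
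\done

\section{The spectral sequence}

\neu{3.1}
Fix $R\in M$ and put $K^R_\tau=\Lambda_+\cap(R-\innt\tau^\vee)$, as in \cite{AS}. We use two facts from \cite[\S6.2, \S6.3]{BH}. First, $A$ is Cohen-Macaulay with graded canonical module $\omega=k[\innt\sigma^\vee\cap M]$. Second, the complex $I$ with $I^{d-p}=\bigoplus_{\dim\tau=p}k[\tau^\vee\cap M]$, whose differential is given by inclusions with incidence signs, satisfies $H^i(I\otimes_AV)=H^i_\m(V)$ for every module $V$.

Thus $I\otimes\omega$ resolves the graded dual $A^*$. Its terms are sums of the modules $\omega_\tau=k[\innt\tau^\vee\cap M]$. Since $(L\otimes A^*)(R)$ has the dual $\Hom(L,A)(-R)$, the double complex
\[
(L\otimes I\otimes\omega)(R)=\bigoplus_p\bigoplus_{\dim\tau=p}D(K^R_\tau)
\]
has $n$-th homology $T^n_A(-R)^*$. Filtering by $p$ and dualizing gives $(*)$ over any field. In characteristic zero, $L$ is homotopy equivalent to the shifted Harrison complex \cite[4.5.13]{Lo}, so this is the spectral sequence of \cite{AS}.

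\neu{3.2}
For proper faces, the sets $K^R_\tau$ are infinite unless they are empty. We replace them by finite ones. If $R$ is positive on all generators $a$ of $\tau$, put
\[
\Diamond^R_\tau=\{\lambda\in M_\tau\setminus\{0\}\mid 0\le\langle a,\lambda\rangle<\langle a,R\rangle\text{ for all these }a\}.
\]
Let $P_\tau$ be the complex $D(\Diamond^R_\tau)$ with $D_0$ replaced by the fibre product $D_0\times_{M_\tau\otimes k}M_k$; boundaries get the second component $0$. For all other faces put $P_\tau=0$.

For $\tau\le\tau'$ there is a map $P_{\tau'}\to P_\tau$: project the labels, erase the vertices whose label becomes zero, and use the identity of $M_k$. With the incidence signs, the $P_\tau$ form a finite-dimensional double complex $P$. The same rule defines compatible maps $D(K^R_\tau)\to P_\tau$.

\head{Lemma}{\em
\begin{itemize}
\item[\rm(1)] The maps $D(K^R_\tau)\to P_\tau$ are quasi-isomorphisms.
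\item[\rm(2)] If $\tau$ is a complete intersection, then $H_n(P_\tau)=0$ for $n\ge1$.
\item[\rm(3)] If $\tau$ is smooth and $R\ge2$ on its generators, then $P_\tau\to M_k$ is a quasi-isomorphism.
\end{itemize}}

\head{Proof}
We may assume that $R$ is positive on the generators of $\tau$, since otherwise $K^R_\tau=\emptyset$.

(1) Choose a splitting $\tau^\vee\cap M=\Lambda_\tau\oplus G$ with $G=\tau^\perp\cap M$, so that $P_\tau=D(\Diamond^R_\tau)\oplus G_k$. Let $L'$ be the model (2.2) for $\tau^\vee\cap M$. Our map factors as
\[
(L\otimes\omega_\tau)(R)\longrightarrow(L'\otimes\omega_\tau)(R)\longrightarrow P_\tau .
\]
The first arrow is a quasi-isomorphism, because the cotangent complex localizes. The cotangent complex of a tensor product is the sum of those of the factors. Hence the inclusions of $\Lambda_\tau$ and $G$ give a quasi-isomorphism from $D(\Diamond^R_\tau)\oplus L_{k[G]}(0)$ to the middle term. Followed by the second arrow, it is the identity on the first summand and the augmentation $L_{k[G]}(0)\to G_k$ on the second. The latter is a quasi-isomorphism, since $k[G]$ is smooth.

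(2) For $n\ge1$, the space $H_n(P_\tau)$ is a graded piece of the Andr\'e-Quillen homology of $k[\Lambda_\tau]$ with values in its canonical module. The cotangent complex of this ring is represented by a generically injective map of projective modules in degrees $1$ and $0$. Tensored with a torsion-free module, this map is injective.

(3) Here $\Lambda_\tau=\N^{\dim\tau}$, and the cotangent complex is equivalent to the free module on the $dx_i$. All unit vectors belong to $\Diamond^R_\tau$, so $D(\Diamond^R_\tau)\to M_\tau\otimes k$ is a quasi-isomorphism.
\done

\neu{3.3}
{\bf Theorem:} {\em For every field $k$, every cone $\sigma$ and every $R\in M$ the following hold.
\begin{itemize}
\item[\rm(1)] $T^n_A(-R)=H_n(\tot P)^*$ for all $n$, and $(*)$ is dual to the spectral sequence of $P$.
\item[\rm(2)] $E_2^{p,q}=\Ext^p_A\big(H_{q-1}(L\otimes\omega),\omega\big)(-R)$.
\item[\rm(3)] For $r\ge2$, the map $d_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$ vanishes unless $c\le p\le d-r$ and $q\ge r$. In particular, $E_\infty=E_{\max(2,\,d-c+1)}$.
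\item[\rm(4)] $T^n_A(-R)=H^n\big(\bHom(K^R_\bullet,k)\big)$ for $n\le c$.
\end{itemize}}

\head{Proof}
Part (1) follows from (3.1) and Lemma (3.2)(1). Row $q$ of the first level is dual to $(I\otimes H_{q-1}(L\otimes\omega))(R)$, so (2) is graded local duality. By Lemma (3.2)(2), we have $E_1^{p,q}=0$ for $p<c$ and $q\ge2$. This gives (3). It also shows that the rows $q\ge2$ contribute only to $T^n_A$ with $n>c$, and that they send no differential to $E^{n,1}$ with $n\le c+1$. This gives (4).
\done

\head{Corollary}{\em Suppose that $Y_\sigma$ is a local complete intersection outside a set of dimension at most one. Then $T^n_A(-R)\cong\bigoplus_pE_2^{p,n+1-p}$ for all $n$. This covers all toric threefolds and all toric fourfolds that are Gorenstein in codimension two.}

\section{The higher differentials}

\neu{4.1}
{\bf Theorem:} {\em Let $k$ be any field, and let $p\ge2$ and $q\ge r\ge2$. There are a cone $\sigma$ of dimension $p+r$ and a degree $R$ such that $Y_\sigma$ is a cyclic quotient singularity, all faces of dimension less than $p$ are smooth, and
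\[
d_r:E_r^{p,q}\longrightarrow E_r^{p+r,\,q-r+1}
\]
is non-zero.}

\medskip
We will embed a family of posets into the sets $\Diamond^R_\tau$. Put $l=q-r$ and $[r]=\{1,\dots,r\}$. Let $\Pi$ be the poset
\[
\hat0\;<\;u_1,u_1'\;<\;\dots\;<\;u_{l+1},u_{l+1}'\;<\;\{I\mid\emptyset\ne I\subseteq[r]\}.
\]
Here $u_i$ and $u_i'$ are incomparable, and the sets $I$ are ordered by inclusion, with maximum $\hat1=[r]$. For $J\subseteq[r]$, let $\Pi_J$ consist of all $u_i,u_i'$ and of those $I\ne[r]$ that are disjoint from $J$. The order complex of $\Pi_{[r]}$ is an $l$-sphere. For $\emptyset\ne J\ne[r]$, the poset $\Pi_J$ has the maximum $[r]\setminus J$ and is therefore contractible.

\neu{4.2}
For $m\ge1$, let $M'\subseteq\Z^p$ be the lattice on which $\hgt\lambda:=(\lambda_1+\dots+\lambda_p)/m$ is integral, and let $N'$ be its dual. Any $p-1$ coordinate functions are part of a basis of $N'$. Fractional parts are written $\{\cdot\}$.

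\head{Lemma}{\em There are an integer $m$, a map $\mu:\Pi\to M'$ with $\mu(\hat0)=0$, distinct primes $\nu_1,\dots,\nu_r$, and $f_1,\dots,f_r\in N'$ with the following properties. Write $\phi_j=f_j/\nu_j$, $\phi=\sum_j\phi_j$, $R'=\mu(\hat1)$, and $\Diamond=\{\lambda\in M'\setminus\{0\}\mid0\le\lambda_i<R'_i\text{ for all }i\}$.
\begin{itemize}
\item[\rm(i)] $\hgt R'=q+1$. The differences $\mu(y)-\mu(x)$ with $x<y$ are pairwise distinct, and all their coordinates are at least $2$.
\item[\rm(ii)] On $\Pi_{\{j\}}\cup\{\hat1\}$, the function $\{\phi_j(\mu(x))\}$ is strictly increasing and at least $2/\nu_j$.
\item[\rm(iii)] Let $\lambda\in\Diamond$. If $\hgt\lambda<r$, then $\phi(\lambda)<1$. If $\hgt\lambda\ge l+2$, then $\phi(\lambda)>\sum_j\{\phi_j(R')\}$.
\item[\rm(iv)] Modulo $\nu_j$, the form $f_j$ is not a linear combination of $p-1$ coordinate functions.
\end{itemize}}

\head{Proof}
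Put
\[
\epsilon=\frac1{4(q+1)},\quad\alpha=\frac1{r-1/2},\quad\beta=(l+1)\epsilon\alpha,\quad\gamma=\beta+\alpha\Big(\frac12-r\epsilon\Big).
\]
Then $0<\beta<\gamma<\frac34\alpha\le\frac12$. Number the elements $x\ne\hat0$ of $\Pi$ by $\iota(x)=0,\dots,\kappa-1$. For a large integer $B\ge3$, put $m=4(q+1)(p-1)B^\kappa$ and
\[
g=m\Big(\epsilon,\frac{1-\epsilon}{p-1},\dots,\frac{1-\epsilon}{p-1}\Big),\qquad
g'=m\Big(1-\epsilon,\frac{\epsilon}{p-1},\dots,\frac{\epsilon}{p-1}\Big).
\]
These vectors have height one, and their coordinates are positive multiples of $B^\kappa$. Define
\[
\mu_0(u_i)=\mu_0(u_i')=ig,\qquad\mu_0(I)=(l+1)g+|I|g',
\]
and $\mu(x)=\mu_0(x)+B^{\iota(x)}(1,-1,0,\dots,0)$ for $x\ne\hat0$. The non-zero differences of $0,1,B,\dots,B^{\kappa-1}$ are distinct modulo $B^\kappa$. This gives (i).

Next we find real linear forms $\phi_j$. Put $\Phi(\lambda)=\alpha\lambda_1/m$. The numbers $\Phi(\mu_0(x))$ do not depend on $B$, and $\Phi(\mu_0(\hat1))=1+\gamma$. Prescribe the target values
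\[
t_j(u_i)=t_j(u_i')=\frac{i\epsilon\alpha}r,\qquad
t_j(I)=\frac{\beta}{r}+\frac{(\gamma-\beta)|I|}{r^2}\quad\text{if }j\notin I\text{ or }I=[r].
\]
They lie in $(0,\frac12)$ and increase strictly on $\Pi_{\{j\}}\cup\{\hat1\}$. For each $I\ne[r]$ at least one value $t_j(I)$ is still free. Choose these in $[0,1)$ so that $\sum_jt_j(x)\equiv\Phi(\mu_0(x))\bmod\Z$ for all $x\ne\hat0$. Now put
\[
\phi_j(\lambda)=\lambda_1\sum_{x\ne\hat0}\lfloor Bt_j(x)\rfloor B^{-\iota(x)-1}\quad(j<r),\qquad\phi_r=\Phi-\sum_{j<r}\phi_j .
\]
Modulo $\Z$, each $\phi_j(\mu(x))$ is within $r/B$ of $t_j(x)$. So, for large $B$, the functions in (ii) are positive and strictly increasing, and $\sum_j\{\phi_j(R')\}<\frac34\alpha$.

Let $\lambda\in\Diamond$. If $\hgt\lambda<r$, then $\Phi(\lambda)\le(r-1)\alpha<1$. Moreover,
\[
\lambda_2+\dots+\lambda_p<R_2'+\dots+R_p'<(l+1+r\epsilon)m<\big(l+\tfrac54\big)m .
\]
Hence $\hgt\lambda\ge l+2$ implies $\Phi(\lambda)>\frac34\alpha$. This gives (iii).

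These finitely many strict inequalities persist in a neighbourhood of each $\phi_j$. For a large prime $\nu$, the number of points of $\nu^{-1}N'$ in a small neighbourhood is of order $\nu^p$. At most $p\nu^{p-1}$ of them violate (iv). Replacing the $\phi_j$ by such points, for distinct large primes, completes the proof.
\done

\neu{4.3}
Put $M=M'\oplus\Z^r$ and $d=p+r$. Let $\sigma$ be the simplicial cone generated by the forms
\[
a^i(\lambda,z)=\lambda_i\quad(1\le i\le p),\qquad b^j(\lambda,z)=f_j(\lambda)+\nu_jz_j\quad(1\le j\le r).
\]
If one $a^i$ is omitted, the remaining forms are linearly independent modulo every prime, by (iv). Hence every face that does not contain $\tau=\langle a^1,\dots,a^p\rangle$ is smooth. Since $\sigma$ has a smooth facet, the quotient of $N$ by the span of the generators is cyclic.

The other faces are $\tau_J=\tau+\langle b^j\mid j\in J\rangle$ for $J\subseteq[r]$, with $M_{\tau_J}=M'\oplus\Z^J$. Each $\lambda\in M'$ has a unique lift $\lambda^J\in M_{\tau_J}$ with $b^j(\lambda^J)=\nu_j\{\phi_j(\lambda)\}$ for $j\in J$. Put $R=(R')^{[r]}$. Then $R\ge2$ on all generators, and $b^j(R)<\nu_j$.

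Write $D_J=D(\Diamond^R_{\tau_J})$. The projection $\Diamond^R_{\tau_J}\to\Diamond$ is injective. It identifies $D_J$ with the span of those trees in $D_\emptyset=D(\Diamond)$ whose leaves $\lambda^v$ satisfy
\[
\sum_v\{\phi_j(\lambda^v)\}<\{\phi_j(R')\}\qquad\text{for all }j\in J.\tag{$**$}
\]

\head{Lemma}{\em $D_\emptyset$ vanishes in degrees $\ge q$, and $D_{[r]}$ vanishes in degrees $>l$.}

\head{Proof}
The elements of $\Diamond$ have heights between $1$ and $q$, so a tree has at most $q$ leaves. Suppose that a tree in $D_{[r]}$ has at least $l+2$ leaves $\lambda^v$. Then each leaf has height at most $q-l-1<r$, so $\phi(\lambda^v)<1$. The number $\sum_j\{\phi_j(\lambda^v)\}$ is non-negative and congruent to $\phi(\lambda^v)$ modulo $\Z$. Hence it is at least $\phi(\lambda^v)$. Summing $(**)$ over $j$ gives $\phi(\sum_v\lambda^v)<\sum_j\{\phi_j(R')\}$, contrary to (iii).
\done

\neu{4.4}
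{\bf Proof of Theorem (4.1):}
We work with the homological spectral sequence of $P$. A tilde indicates that the augmentation has been added in degree $-1$. Let $\widetilde D$ be the double complex formed by the $\widetilde D_J$, placed in the columns $p+|J|$. There are surjections of double complexes
\[
P\longleftarrow\widetilde P\longrightarrow\widetilde D .
\]
The kernel of the first is the exact complex of faces of $\sigma$ with coefficients in $M_k$. The second is a quasi-isomorphism on every column, by Lemma (3.2)(3).

{\em Step 1: $H_n(\tot P)=0$ for $n\ge d+l$.} By $(**)$, the sets $J$ for which a given tree lies in $D_J$ are all the subsets of one set. Hence the total complex of the $D_J$ is quasi-isomorphic to $D_\emptyset/\sum_jD_{\{j\}}$, shifted by $p$. By Lemma (4.3), it has no homology in degrees $\ge p+q=d+l$. The augmentation row of $\widetilde D$ lies in total degrees below $d$, so the claim follows.

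{\em Step 2: a class in the last column.} Let $\widetilde C_J$ be the augmented chain complex of the barycentric subdivision of the order complex of $\Pi_J$. An $n$-simplex is a flag $S_0\subseteq\dots\subseteq S_n$ of non-empty chains in $\Pi_J$. We attach a forest to it. Its vertices on level $i$ are the pairs $x<y$ of consecutive elements of $S_i\cup\{\hat0,\hat1\}$, labelled by $\mu(y)^J-\mu(x)^J$. Its edges are given by refinement. By (i) and (ii), the labels lie in $\Diamond^R_{\tau_J}$.

Sending a flag to the sum of the trees of its forest commutes with faces and degeneracies. Together with $1\mapsto(R')^J$ in degree $-1$, this defines a map of double complexes $\psi:\widetilde C\to\widetilde D$.

Let $\zeta$ be the fundamental cycle of the sphere $\Pi_{[r]}$. Consider the flag $S_i=\{u_{l+1-i},\dots,u_{l+1}\}$, $0\le i\le l$. Its forest contains a non-degenerate tree with root $(\hat0,u_{l+1})$. By (i), the labels of this tree determine the flag, so it occurs in $\psi(\zeta)$ with coefficient $\pm1$. Since $D_{[r]}=P_\sigma$ vanishes in degree $l+1$, the cycle $\psi(\zeta)$ defines a non-zero class $z\in H_l(P_\sigma)=(E_1^{d,l+1})^*$.

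{\em Step 3.} The columns of $\widetilde C$ strictly between $p$ and $d$ are exact. Hence $\zeta$ survives to the $r$-th level, and by naturality so does $z$. No differential hits the last column, so $z$ is still non-zero there. By Step 1, it does not survive to the limit. All differentials after the $r$-th vanish by Theorem (3.3)(3), as $c\ge p$. Therefore the $r$-th differential is non-zero on $z$. Its dual is the map in the theorem.
\done

\neu{4.5}
{\bf Remark:} In these examples $c=p$, by Theorem (3.3)(3). The differential persists if $Y_\sigma$ is multiplied by an affine space and $R$ is replaced by $(R,0)$. This yields (B) in every dimension, and the level $\max(2,d-c+1)$ cannot be lowered when $d-c\ge2$.

The range in Theorem (3.3)(4) is optimal, too. For $q=r=2$, the theorem shows that $\HA^2(\Diamond)\ne0$. Hence the $p$-dimensional isolated singularity $k[\Lambda_\tau]$ has $c=p$ and $T^{p+1}(-R')\ne0$, while its bottom row ends at position $p$.

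\section{Three-dimensional Gorenstein singularities}

\neu{5.1}
From now on $\operatorname{char}k=0$. Let $\sigma$ be the cone over a lattice polygon $Q\subseteq\R^2$ in height one; the singularity need not be isolated. With $\eta(v)=-\min_{a\in Q}\langle a,v\rangle$ we have
\[
\Lambda=\{(v,h)\in\Z^2\oplus\Z\mid h\ge\eta(v)\}.
\]
Put $t=x^{(0,1)}$. Choose a smooth fan $\Sigma_m$ with $m\ge4$ rays that refines the inner normal fan of $Q$.

For $e=m,\dots,5$, proceed as follows. Let $v_i$ ($i\in\Z/e$) be the primitive generators of $\Sigma_e$ in cyclic order. Since $e\ge5$, some of them satisfy $v_i=v_{i-1}+v_{i+1}$. Put
\[
w_e=\min\{\eta(v_{i-1})+\eta(v_{i+1})-\eta(v_i)\mid v_i=v_{i-1}+v_{i+1}\}.
\]
Number the rays so that the minimum is attained at $i=0$, and obtain $\Sigma_{e-1}$ by deleting $v_0$. These are the sizes of corner choppings, as in \cite{KKP}. They also record when edges disappear as the sides of $Q$ move inward; compare the onion skins of \cite{HS}.

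\neu{5.2}
For $e\ge4$, consider the following power series in the variables $y_i$ ($i\in\Z/e$), where $\mu$ is now the M\"obius function:
\[
H=1+\sum_i\frac{y_i}{(1-y_i)(1-y_{i+1})},\qquad\Log H=\sum_{j\ge1}\frac{\mu(j)}j\log H(y^j),
\]
\[
\Xi=\sum_i\Big(\frac{y_i+y_{i-1}y_{i+1}}{1-y_i}+\frac{2y_iy_{i+1}}{(1-y_i)(1-y_{i+1})}\Big).
\]
For $n\ge3$, let $F^e_n$ be $(-1)^n$ times the part of degree $n$ of $H\Log H-\Xi$. For $e\ge5$, define
\[
G^e_3=y_0\sum_{i\ne0,\pm1,\pm2}y_i,\qquad G^e_{n+1}=F^e_n-F^{e-1}_n-G^e_n ,
\]
where $F^{e-1}_n$ is written in the variables $y_i$ with $i\ne0$. Let $g_n(e)$ be the value of $G^e_n$ at $y=(1,\dots,1)$. It depends only on $n$ and $e$.

\head{Theorem}{\em For every lattice polygon and every $n\ge3$,
\[
\sum_{R\in M}\dim T^n_A(-R)\,x^R=\sum_{e=5}^mG^e_n\cdot t^{(n-1)w_e}\,(t+t^2+\dots+t^{w_e}),
\]
where $G^e_n$ is evaluated at $y_i=x^{(v_i,\,\eta(v_i)-w_e)}$. As a $k[t]$-module,
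\[
T^n_A\cong\bigoplus_{e=5}^m\big(k[t]/t^{w_e}\big)^{g_n(e)}.
\]}

The proof occupies (5.3)--(5.5). For a graded vector space $V$ we write $[V]=\sum_R\dim V(-R)\,x^R$, with $y$ in place of $x$ if the grading is by $\Z^e$.

\neu{5.3}
Call $i,j\in\Z/e$ distant if $i-j\ne0,\pm1$. Let $S=k[y]/(y_iy_j\mid i,j\text{ distant})$ be the Stanley-Reisner ring of the $e$-gon, $e\ge4$. Its Hilbert series is $H$. Put $W^n=T^n_S$, and let $S_i=k[y_{i-1},y_i,y_{i+1}]/(y_{i-1}y_{i+1})$, a quotient of $S$.

For $n\le4$, the spaces $W^n$ are covered by \cite{AC,IMP}. For general $n$ we follow the idea of \cite{ASt}: show that only one total degree occurs, and then take Euler characteristics.

\head{Lemma}{\em For $n\ge2$, the space $W^n$ is concentrated in total degree $-n$. For $n\ge3$ we have $[W^n]=F^e_n$. Moreover,
\[
[W^0]-[W^1]+[W^2]=\sum_i[S_i]-\sum_iy_{i-1}y_{i+1}\sum_{j\ge0}y_i^{-j}+\sum_{\{i,j\}\ \rm distant}y_iy_j .
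\]}

\head{Proof}
The ring $S$ is reduced and Gorenstein of dimension two, with graded canonical module $S$. Outside the origin it is a local complete intersection. Hence $T_n:=H_n(L_S)$ has finite length for $n\ge1$. As in \cite[\S2]{CI}, the spectral sequence $\Ext^i(T_j,S)\Rightarrow W^{i+j}$ gives
\[
W^n=\Ext^n(\Omega_S,S)\quad(n\le2),\qquad W^n=T_{n-2}^*\quad(n\ge3).
\]

The elements $y_i\,dy_j=-y_j\,dy_i$ with $i,j$ distant generate the kernel $\Theta$ of $\Omega_S\to\bigoplus_iS_i\,dy_i$. Such an element is killed by every variable except the common neighbours of $i$ and $j$. It stays non-zero when a common neighbour is inverted. Comparing multidegrees, we see that $\Theta$ is the direct sum of these cyclic modules. Hence the Hilbert series of $\Omega_S$ agrees with $\Xi$ in degrees $\ge3$.

The modules $S_i\,dy_i\cong y_iS$ are maximal Cohen-Macaulay, with duals $S_i$. Thus $W^0=\bigoplus_iS_i$, and $W^n=\Ext^n(\Theta,S)$ for $n=1,2$. Let $e\ge5$. The summand $k[y_i]\,y_{i-1}dy_{i+1}$ contributes $y_{i-1}y_{i+1}\sum_{j\ge1}y_i^{-j}$ to $[W^1]$. Each other distant pair contributes $y_iy_j$ to $[W^2]$. For $e=4$, each of the two summands contributes $y_{i-1}y_{i+1}\big(1+\sum_{j\ge1}(y_i^{-j}+y_{i+2}^{-j})\big)$ to $[W^1]$. This proves the last formula and the claim for $n=2$.

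For $e=4$, the ring $S$ is a complete intersection, and $W^n=0$ for $n\ge2$. Let $e\ge5$ and $n\ge3$. The ring $S$ is Koszul \cite{Fr}, with dual algebra
\[
U\g=k\langle\xi_i\rangle/(\xi_i^2,\ \xi_i\xi_{i+1}+\xi_{i+1}\xi_i).
\]
Here the homotopy Lie algebra $\g$ is generated by the $\xi_i\in\g^1$. The minimal model of $S$ has a purely quadratic differential, dual to the bracket \cite[\S10.2]{Av}. So $L_S$ is represented by the modules $S\otimes(\g^{j+1})^*$ in position $j$, generated in degree $j+1$, with differential transposed to $\sum_iy_i\operatorname{ad}\xi_i$.

It follows that $T_{n-2}$ lives in degrees $\ge n-1$. Its part of degree $n-1$ vanishes, because $[\g^1,\g^{n-2}]=\g^{n-1}$. Likewise, $W^n$ lives in degrees $\ge-n-1$, and its part of degree $-n-1$ consists of central elements of $\g^{n+1}$. We show that there are none.

Up to signs, a basis of $U\g$ is given by the words in $\Z/e$, modulo interchanging consecutive letters that are neighbours in the $e$-gon, in which two equal letters cannot be brought together. Suppose that $\xi_iz=\pm z\xi_i$ for all $i$, and that a non-empty word $w$ occurs in $z$. If $w$ cannot begin with $i$, then $iw$ occurs in $\xi_iz$, so $iw$ can end with $i$. Hence every $i$ is a possible first letter of $w$, a possible last letter of $w$, or a neighbour of all letters of $w$. The first two cases account for at most four indices. If the third case occurs for some $i$, then $w$ involves only the letters $i\pm1$, and the three cases together account for at most three indices. Both contradict $e\ge5$.

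Thus $T_{n-2}$ is concentrated in degree $n$. The Euler characteristic of $L_S$ is $H\Log H$, as one sees from the Hilbert series of the minimal model. Taking its part of degree $n$ gives $[W^n]=F^e_n$, also for $e=4$.
\done

\neu{5.4}
Let $\Sigma$ be a smooth complete fan in $\R^2$ with generators $v_i$ ($i\in\Z/e$), $e\ge4$. A function on $\Sigma$ will mean an integral function $\theta$ that is linear on each cone. We write $\theta-1$ for the function on $\Sigma$ with the values $\theta(v_i)-1$. For convex $\theta$, let $A(\theta)$ be the algebra of the monoid $\{(v,h)\mid h\ge\theta(v)\}$.

\head{Lemma}{\em For convex $\theta$ there are differentials $\partial^n_\theta:W^n\otimes k[t]\to W^{n+1}\otimes k[t]$ with the following properties.
\begin{itemize}
\item[\rm(1)] The resulting complex $C(\Sigma,\theta)$ is $M$-graded via $\deg y_i=(v_i,\theta(v_i))$. Its cohomology is $T^\bullet(A(\theta)/k[t],A(\theta))$, which equals $T^\bullet_{A(\theta)}$ in degrees $\ge2$.
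\item[\rm(2)] If $\theta-1$ is convex, too, then $\partial^n_\theta=t\cdot\partial^n_{\theta-1}$ for $n\ge2$.
\end{itemize}}

\head{Proof}
We use the Mumford degeneration, cf.\ \cite[\S1]{GHK}. For $\gamma\in\Z^e$, put $\theta(\gamma)=\sum_i\gamma_i\theta(v_i)$. Let $\Gamma$ be the monoid of those $\gamma$ with $\theta(\gamma)\ge0$ for all convex $\theta$. For $v\in\Z^2$, let $\hat v\in\N^e$ be its coordinate vector in a cone of $\Sigma$ that contains it. Then $\hat v+\hat v'-\widehat{v+v'}$ lies in $\Gamma$, and it vanishes exactly if $v$ and $v'$ share a cone.

Hence the elements $\hat v+\gamma$ span a finitely generated, $\Z^e$-graded algebra $\mathcal A$. It is free over $k[\Gamma]$, with special fibre $S$. A strictly convex function with positive values at the $v_i$ makes it positively graded. The base change $\gamma\mapsto t^{\theta(\gamma)}$ turns $\mathcal A$ into $A(\theta)$.

Represent the cotangent complex of $\mathcal A/k[\Gamma]$ by finitely generated, graded free $\mathcal A$-modules. Its $\mathcal A$-dual is a complex of graded free $k[\Gamma]$-modules. By flatness, its formation commutes with base change. After splitting off a contractible summand, the differential vanishes modulo the maximal ideal of $k[\Gamma]$, and the terms are $W^n\otimes k[\Gamma]$. Let $C(\Sigma,\theta)$ be the base change of this complex. Together with the Jacobi-Zariski sequence of $k\to k[t]\to A(\theta)$, this gives (1).

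Let $n\ge2$. By Lemma (5.3), every monomial $\gamma$ that occurs in the differential from $W^n$ to $W^{n+1}\otimes k[\Gamma]$ satisfies $\sum_i\gamma_i=1$. Hence $(\theta-1)(\gamma)=\theta(\gamma)-1$, which gives (2).
\done

\neu{5.5}
{\bf Proof of Theorem (5.2):}
Each $\Z^2$-homogeneous part of $C(\Sigma,\theta)$ consists of finitely generated, graded free $k[t]$-modules. Therefore the complex is a direct sum of free modules and of {\em bars} $k[t]\xrightarrow{t^w}k[t]$ of lengths $w\ge0$. Let $B_{n,w}$ be the sum of the monomials $x^R$ over all bars of length $w$ in positions $n-1,n$, where $-R$ is the degree of the generator of the target. It is determined by $\partial^{n-1}_\theta$. We follow $B_{n,w}$, for $n\ge3$, through two kinds of moves.

{\em Move 1: from $\theta-1$ to $\theta$.} This multiplies $[W^n]$ by $t^n$. By Lemma (5.4)(2), we get $B_{n,w+1}(\theta)=t^nB_{n,w}(\theta-1)$ and $B_{n,0}(\theta)=0$.

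{\em Move 2: inserting a ray.} Let $\Sigma$ have $e\ge5$ rays, and let it arise from $\Sigma'$ by inserting $v_0=v_{-1}+v_1$. Let $\theta$ be a convex function on $\Sigma'$, so that $y_0=y_{-1}y_1$ in $\Z[M]$. Write $\Delta$ for the value on $\Sigma$ minus the value on $\Sigma'$.

The complexes $C(\Sigma,\theta)$ and $C(\Sigma',\theta)$ have the same cohomology. So they differ only in their bars of length zero, and
\[
\Delta B_{n,0}+\Delta B_{n+1,0}=\Delta[W^n]\quad(n\ge0),\qquad B_{0,0}=0 .
\]
In particular, $\Delta B_{3,0}=\Delta([W^0]-[W^1]+[W^2])$. We apply $\Delta$ to the three sums in Lemma (5.3).

In the first sum, the coefficient of $x^{-(v,\theta(v))}$ counts the rays whose closed star contains $v$. It grows by one on $\N v_0$ and is unchanged elsewhere. In the second sum, only the terms $i=0,\pm1$ change. The three differences are
\[
\sum_{j\ge0}y_0^{-j},\qquad y_0\sum_{j\ge0}y_0^{-j}+y_0(y_{-2}+y_2),\qquad y_0+y_0\sum_{i\ne0,\pm1}y_i .
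\]
Their alternating sum is $G^e_3$. By induction, $\Delta B_{n,0}=G^e_n$ for all $n\ge3$.

{\em The sequence of moves.} Let $\eta_{e,w}$ be the function on $\Sigma_e$ with the values $\eta(v_i)-w$. Write $v_{i-1}+v_{i+1}=b_iv_i$. A function $\theta$ is convex if and only if all the numbers $\ell_i=\theta(v_{i-1})+\theta(v_{i+1})-b_i\theta(v_i)$ are non-negative. For $e\ge5$, it suffices to test the indices with $b_i\ge1$. Indeed, the cone of curves of a smooth complete toric surface of Picard number at least three is spanned by curves of negative self-intersection.

Passing to $\theta-1$ adds $b_i-2$ to $\ell_i$. Hence, if $\eta_{e,w}$ is convex, then $w\le w_e$, and $\eta_{e,w+1},\dots,\eta_{e,w_e}$ are convex as well. Moreover, $\eta_{e,w_e}=\eta_{e-1,w_e}$. Starting from $\eta_{m,0}=\eta$, we see that $0\le w_m\le\dots\le w_5$. We also see that $(\Sigma_m,\eta)$ is reached from a fan with four rays by moves of the two kinds, and that the insertion of the $e$-th ray is followed by exactly $w_e$ moves of the first kind.

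For four rays, $B_{n,w}=0$ for $n\ge3$. For $C(\Sigma_m,\eta)$ we therefore obtain
\[
B_{n,w}=t^{nw}\sum_{e:\,w_e=w}G^e_n .
\]
There are no free summands in positions $n\ge1$, since $A[t^{-1}]$ is smooth over $k[t^{\pm1}]$. A bar with monomial $x^R$ contributes the module $k[t]/t^w$ to $T^n_A$, and $x^R(1+t^{-1}+\dots+t^{1-w})$ to $[T^n_A]$. This proves both formulas. The exponents $g_n(e)$ are non-negative, because cutting corners of rapidly decreasing sizes off a square gives distinct positive $w_e$.
\done

\neu{5.6}
{\bf Corollary:} {\em We have $g_3(e)=e-5$ and $g_4(e)=\binom{e-4}2$. If the minimal smooth refinement of the normal fan of $Q$ has $m\ge5$ rays, and $\lambda>1$ satisfies $\lambda+\lambda^{-1}=m-2$, then $w_m>0$ and
\[
\dim T^n_A\sim w_m\,\frac{\lambda-1}{(\lambda+1)^2}\cdot\frac{\lambda^n}{n^2}\qquad(n\to\infty).
\]}

\head{Proof}
Set all $y_i=-z$. Then $H=(1-(e-2)z+z^2)/(1+z)^2$. Expanding gives $F^e_3(1)=e(e-4)(e-5)/6$, and hence $g_4(e)$.

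For $e=m$, the only singularity of $H\Log H-\Xi$ in $|z|\le1/\lambda$ is at $z=1/\lambda$. Its leading singular term is $\frac{\lambda-1}{\lambda+1}(1-\lambda z)\log(1-\lambda z)$. So $F^m_n(1)\sim\frac{\lambda-1}{\lambda+1}\lambda^n/n^2$, while smaller $e$ give exponentially smaller terms. The recursion yields $g_n(m)\sim F^m_n(1)/(\lambda+1)$. Finally, the rays added in the minimal refinement have $b_i\ge2$. So the rays with $b_i=1$ belong to edges of $Q$, and $w_m>0$.
\done

\medskip
For example, the quotient singularity $\frac13(1,1,1)$ has $m=9$ and $w_5=\dots=w_9=1$. Hence $\dim T^3=10$ and $\dim T^4=20$.

\section{The Poincar\'e series}

\neu{6.1}
{\bf Theorem:} {\em Let $Y_\sigma$ be an isolated singularity in characteristic zero. Assume that $d\le3$, or that $A$ is a Koszul algebra with graded maximal ideal $\m$. Then $T(z)=\sum_{n\ge1}\dim T^n_A\,z^n$ is rational if and only if $A$ is a complete intersection.}

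\medskip
For complete intersections, $T(z)$ is a polynomial. So assume that $A$ is not one. Localize at $\m$, and choose $L$ minimal, with $L_n$ of rank $\varepsilon_n$. Put $\varepsilon(z)=\sum_n\varepsilon_nz^{n+1}$.

Let $J$ be a minimal reduction of $\m$, generated by linear forms in the Koszul case. Put $\bar A=A/J$, with maximal ideal $\bar\m$. For a rational singularity, the integral closure of $J^d$ lies in $J$, by Lipman and Teissier \cite{LT}. Hence $\bar\m^3=0$ if $d\le3$. In both cases $\bar A$ is a standard graded Artinian algebra. Let $\bar H$ be its Hilbert series.

Put $\beta_n=\dim\Tor^{\bar A}_n(k,k)$ and $\mathcal P(z)=\sum_n\beta_nz^n$. Since $\bar A$ is not a complete intersection, the radius of convergence $\rho$ of $\mathcal P$ satisfies $0<\rho<1$, see \cite[\S8.2]{Av}. In characteristic zero the $\varepsilon_n$ are the deviations of $A$ \cite{Qu}, that is,
\[
(1+z)^d\,\mathcal P(z)=\prod_{n\ge0}\big(1-(-z)^{n+1}\big)^{(-1)^n\varepsilon_n}.
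\]
Hence $\varepsilon(z)$ has radius of convergence $\rho$, and $\varepsilon(z)-\log\mathcal P(z)$ is bounded on $(0,\rho)$. Since $\varepsilon_0>d$ and $\varepsilon_1>0$, the formula also shows that the $\beta_n$ are non-decreasing.

\neu{6.2}
{\bf Lemma:} {\em As $z$ increases to $\rho$, we have $\varepsilon(z)\to\infty$ and $\varepsilon(z)=O(|\log(\rho-z)|)$.}

\head{Proof}
Let $\ell=\dim_k\bar A$. The $n$-th syzygy of $k$ has length at most $\ell\beta_n$, so $\beta_{n+j}\le\ell\beta_n\beta_j$. By Fekete's lemma, $\ell\beta_n\ge\rho^{-n}$. Thus $\mathcal P(z)\to\infty$.

It remains to bound $\mathcal P$ on $(0,\rho)$ by a rational function. In the Koszul case, $\mathcal P=1/\bar H(-z)$. If $\bar\m^3=0$, let $U$ be the Hilbert series of the quadratic dual of $\bar A$. This is a subalgebra of $\Ext_{\bar A}(k,k)$, and L\"ofwall's formula \cite{Lf} reads
\[
\frac1{\mathcal P}=\frac{1+z^{-1}}U-\frac{\bar H(-z)}z .
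\]
The dual algebra has $\dim\bar A_1$ generators and $\dim\bar A_2$ relations. Hence $U\bar H(-z)=1+zV$, where $zV$ is the Hilbert series of the third syzygy of $k$ over that algebra. The formula becomes $\mathcal P=U/(1-V)$. So $V<1$ on $(0,\rho)$. As $V$ is convex and $V(0)=0$, we get $V\le z/\rho$. Therefore $\mathcal P\le2/\big(\bar H(-z)(1-z/\rho)\big)$.
\done

\neu{6.3}
{\bf Lemma:} {\em $\dim T^n_A=O(\varepsilon_n)$.}

\head{Proof}
Work with the affine ring $A$. The $2d$-th syzygy of $A$ over $A\otimes_kA$ is locally free outside the vertex of $Y_\sigma\times Y_\sigma$. So one power of the ideal of that point kills the functors $\Ext^n_{A\otimes A}(A,-)$ for all $n>2d$. For each $A$-module $V$, the module $T^n(A,V)$ is a direct summand of $\Ext^{n+1}_{A\otimes A}(A,V)$, see \cite[\S4.5]{Lo}.

Hence some system of parameters $x_1,\dots,x_d$ kills $T^n(A,V)$ for all $V$ and all $n\ge2d$. Dividing by the $x_i$ one after another gives an injection of $T^n_A$ into $T^n(A,A/(x))$. The dimension of the latter is at most $\varepsilon_n\dim_kA/(x)$.
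\done

\neu{6.4}
{\bf Proof of Theorem (6.1):}
We claim that $T(z)$ has radius of convergence exactly $\rho$. Granting this, a rational $T(z)$ would have a pole at $\rho$, by Pringsheim's theorem. This contradicts Lemmas (6.2) and (6.3).

Suppose that the claim fails. Then $\dim T^n_A=O(\kappa^n)$ for some $\kappa$ with $1<\kappa<1/\rho$; call such sequences small. Put $X=\Hom(L,\bar A)$. The Koszul complex of $J$ shows that $h_n=\dim H^n(X)$ is small. Write $X^n_i=k^{\varepsilon_n}\otimes\bar A_i$, and let $\partial_1$ be the linear part of the differential $\partial$. We show that $\dim H^n(X,\partial_1)$ is small, too.

In the Koszul case, $\partial=\partial_1$. For $\bar\m^3=0$ we look for direct summands of the syzygies, as is done for exact complexes in \cite{CV}. Here $\partial=\partial_1+\partial_2$, and $\partial_2$ is non-zero only from $X^n_0$ to $X^{n+1}_2$. With $Z^n=\ker(\partial_1|X^n_0)$, we get
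\[
\dim H^n(X,\partial_1)\le h_n+\dim Z^n+\dim Z^{n-1}.
\]
The module $V=\ker\partial\cap\bar\m X^n$ contains $Z^n\otimes\bar\m$. This is a direct summand of $\bar\m X^n$, hence of $V$. The complex $0\to X^0\to\dots\to X^{n-1}\to V\to0$ has cohomology of length at most $h_j$ in position $j$. Its hyper-Tor against $k$ gives
\[
\dim Z^n\cdot\beta_{n+1}\le\dim\Tor^{\bar A}_n(V,k)\le\sum_{j\le n}h_j\beta_j .
\]
So $\dim Z^n\le\sum_{j\le n}h_j$ is small, as required.

Taking Euler characteristics of the strands $X^n_0\to X^{n+1}_1\to\cdots$, we find that $\sum_i(-1)^i\dim\bar A_i\cdot\varepsilon_{n+i}$ is small. Thus the series $\bar H(-1/z)\,\varepsilon(z)$ converges for $0<|z|<1/\kappa$. So $\varepsilon(z)$ is meromorphic at $\rho$, which contradicts Lemma (6.2).
\done

\neu{6.5}
{\bf Remark:} The torus action was not used in this section. The theorem holds for every isolated rational singularity of dimension at most three, and for every Cohen-Macaulay Koszul algebra with an isolated singularity, over a field of characteristic zero.

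\end{document}
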